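\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thma*}{Theorem A*}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title[The solvable Baer--Suzuki theorem]{The Solvable Baer--Suzuki Theorem for Elements of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all elements $x$ of a finite group $G$ such that $\gen{x,x^g}$ is solvable for every $g\in G$. In particular, $x^{12}$ lies in the solvable radical of $G$, and the exponent $12$ is best possible. The main step concerns almost simple groups, where we show that the only such elements of order $4$ are the reflections in $PGU(n,3)$, and that there are none of order $8$.
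\end{abstract}
\maketitle

\section{Introduction}

By the Baer--Suzuki theorem, an element $x$ of a finite group $G$ lies in the Fitting subgroup exactly when $\gen{x,x^g}$ is nilpotent for every $g\in G$. Let us call $x$ \emph{tame} if $\gen{x,x^g}$ is solvable for every $g\in G$. Elements of the solvable radical $O_\infty(G)$ are tame. Guest \cite{G1}, and independently Gordeev, Grunewald, Kunyavskii and Plotkin \cite{GGKP}, proved a partial converse.

\begin{thm}\label{old}
A tame element of prime order at least $5$ in a finite group $G$ lies in $O_\infty(G)$.
\end{thm}

Some hypothesis on the order is needed, since involutions are always tame, and so are transvections over $\F_3$. There are also examples of order $4$. By a \emph{reflection} in $PGU(n,q)$ we mean the image of a nontrivial element of $GU(n,q)$ that is the identity on a nondegenerate hyperplane. Two reflections fix a subspace of codimension at most $2$ pointwise, and $GU(2,3)$ is solvable. It follows that the reflections of order $4$ in $PGU(n,3)$ are tame.

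We remove the hypothesis on the order and describe all tame elements. An automorphism of a simple group will be called \emph{exceptional} if it appears in Table~\ref{exc}.

\begin{thma}
Let $G$ be a finite group and let $x\in G$. Then $\gen{x,x^g}$ is solvable for all $g\in G$ if and only if, for every component $L$ of $G/O_\infty(G)$, one of the following holds.

{\rm (i)} $x^2$ centralizes $L$.

{\rm (ii)} $x$ normalizes $L$ and induces an exceptional automorphism of $L$.
\end{thma}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}
\hline
Simple group & Automorphism & Order\\
\hline
$PSL(n,3)$, $PSU(n,3)$, $n\ge3$ & transvection & 3\\
$PSp(2n,3)$, $n\ge2$ & transvection & 3\\
$P\Omega^\epsilon(n,3)$, $n\ge7$ & long root element & 3\\
$E_l(3)$, ${}^2E_6(3)$, $F_4(3)$, ${}^3D_4(3)$ & long root element & 3\\
$G_2(3)$ & long or short root element & 3\\
$PSU(n,2)$, $n\ge4$ & reflection & 3\\
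$PSU(n,3)$, $n\ge3$ & reflection & 4\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The exceptional automorphisms}\label{exc}
\end{table}

\begin{cor}\label{twelve}
Let $G$ be a finite or linear group. If $x\in G$ is tame, then the normal closure of $x^{12}$ in $G$ is solvable. This is false for every exponent that is not a multiple of $12$.
\end{cor}
\begin{proof}
If $G$ is finite, then $x^{12}$ centralizes every component of $G/O_\infty(G)$, so it lies in $O_\infty(G)$. Suppose that $G$ is linear of degree $n$, and let $H$ be a finitely generated subgroup containing $x$. By Malcev's theorem, $H$ is residually a finite linear group of degree $n$. Solvable linear groups of degree $n$ have derived length at most some $d(n)$. The finite case therefore bounds the derived length of the normal closure of $x^{12}$ in $H$ by $d(n)$, and the same bound follows in $G$. For the last statement, take $G=PSU(3,3)\times PSU(3,3)$ and $x=(a,b)$, with $a$ a transvection and $b$ a reflection of order $4$.
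\end{proof}

The closest earlier results are due to Guest. He found the elements of order $3$ in Table~\ref{exc} in \cite{G1}, and in \cite{G2} he showed that an almost simple group has no tame element of order $6$ or $9$. In the introduction to \cite{G2} he left the orders $4$ and $8$ open, expecting a short list of exceptions for the first and none for the second. Those two cases are the new part of this paper. We also recall that membership of $O_\infty(G)$ can always be tested with four conjugates \cite{FGG}.

The proof uses the Classification of Finite Simple Groups, and its inductive scheme is that of \cite{G1}. The use of parabolic subgroups goes back to Guralnick and Saxl \cite[Lemma 2.2]{GS}, and Section~\ref{secE} draws on ideas of Liebeck and Seitz \cite{LS}. For elements of the sporadic simple groups we quote \cite{DPZ}. Other information on individual groups (classes, characters and maximal subgroups) comes from the Atlas \cite{Atlas}.

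\section{Reduction}

We first reduce Theorem A to almost simple groups.

\begin{lem}[{\cite[Lemma 1(a)]{G1}}]\label{comp}
Let $L$ be a component of a finite group $G$ with $F(G)=1$. If $x\in G$ is tame and $x^2$ does not centralize $L$, then $x$ normalizes $L$.
\end{lem}

\begin{lem}\label{pairs}
Let $L$ be a nonabelian simple group and let $a,b\in\Aut(L)$. If each of $a$ and $b$ is exceptional or has order at most $2$, then $\gen{a,b}$ is solvable.
\end{lem}
\begin{proof}
Suppose that both are exceptional. Two root subgroups of the same length over $\F_3$ in Table~\ref{exc} generate a $3$-group or a quotient of $SL(2,3)$. A long and a short root subgroup of $G_2(3)$ generate a $3$-group. The two entries for $PSU(4,2)\cong PSp(4,3)$ describe the same elements. So we may assume that $L=PSU(n,q)$ with $q\le3$, that $a$ is a reflection, and that $b$ is a reflection or a transvection. Lift $a$ and $b$ so that they act trivially on $V/W$, where $V$ is the natural module and $\dim W\le2$. The subspace $W$ is not totally isotropic, so the group induced on it is triangular or lies in $GU(2,q)$. This group is solvable, and the kernel of the action on $W$ is abelian.

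If $b^2=1$, then $\gen{a,a^b}$ has index at most $2$ in $\gen{a,b}$. It is dihedral or cyclic, or is covered by the first paragraph.
\end{proof}

\begin{thma*}
Let $G$ be an almost simple group, and let $x\in G$ satisfy $x^2\ne1$. Then $x$ is tame if and only if it is an exceptional automorphism of the socle of $G$.
\end{thma*}

\begin{proof}[Deduction of Theorem A]
We may assume that $O_\infty(G)=1$. If $x$ is tame, then Lemma~\ref{comp} and Theorem A* show that (i) or (ii) holds for each component.

Conversely, assume this condition, and let $y=x^g$ and $H=\gen{x,y}$. The condition also holds for $y$. Since $x^2$ and $y^2$ normalize every component, $H$ permutes the components as a dihedral or cyclic group. As $H$ acts faithfully on their product, it is enough to show that $N_H(L)$ induces a solvable group on each component $L$.

Join each member of the $H$-orbit of $L$ to its images under $x$ and $y$. The resulting graph is a cycle, or a path with a loop at each end. By Schreier's lemma, $N_H(L)$ is generated by a conjugate of $x^2$ or $y^2$ for each edge that is not a loop, together with one further element (for a cycle) or two conjugates of $x$ or $y$ (for a path). The generators of the first kind centralize $L$, by (i). So the induced group is cyclic, or is solvable by Lemma~\ref{pairs}.
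\end{proof}

Exceptional automorphisms are tame by Lemma~\ref{pairs}. For the other direction of Theorem A* we use the following two results.

\begin{thm}[{\cite[Theorem A*]{G1}, \cite[Theorem 1.4]{G2}}]\label{guest}
In an almost simple group, every tame element of odd prime order is exceptional, and no element of order $6$ or $9$ is tame.
\end{thm}

\begin{thm}\label{four}
Let $G$ be almost simple with socle $G_0$.

{\rm (a)} If $x\in G$ is tame of order $4$, then $G_0\cong PSU(n,3)$ and $x$ is a reflection.

{\rm (b)} No element of order $8$ in $G$ is tame.
\end{thm}

Powers of tame elements are tame. These theorems therefore show that a tame element with nontrivial square has order $3$ or $4$, and Theorem A* follows. It remains to prove Theorem~\ref{four}.

\section{Preliminaries}

Until Section~\ref{sec8}, $(x,G)$ denotes a counterexample to Theorem~\ref{four}(a) with $G=\gen{G_0,x}$ and $|G_0|$ minimal. We put $t=x^2$. We are free to replace $x$ by its inverse or by a conjugate under $\Aut(G_0)$.

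We say that $x$ \emph{reduces to} a simple group $L$ if there is a proper subgroup $H$ of $G$ containing $x$ such that $L$ is a component of $H/O_\infty(H)$ not centralized by $t$. Usually $H=M\gen{x}$, where $M$ is a proper $x$-invariant subgroup of $G_0$.

\begin{lem}\label{ind}
If $x$ reduces to $L$, then $L\cong PSU(m,3)$ for some $m$, and $x$ induces a reflection of order $4$ on $L$.
\end{lem}
\begin{proof}
By Lemma~\ref{comp}, $x$ normalizes $L$. It induces a tame automorphism of order $4$, and $|L|<|G_0|$.
\end{proof}

Thus a reduction to any other pair is a contradiction. We use this without further comment.

\begin{lem}\label{inv}
If $t$ inverts an element $y$ of odd order, then $\gen{x,y}$ is solvable.
\end{lem}
\begin{proof}
The solvable group $\gen{x,x^y}$ contains $tt^y=y^2$.
\end{proof}

The next lemma collects the small cases. It does not use minimality.

\begin{table}[ht]
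\centering
\begin{tabular}{|l|l|l|l|}
\hline
$G=\gen{G_0,x}$ & $x$ & $N$ & Negative terms\\
\hline
$PSL(3,3)$ & order 4 & $13{:}3$ & $12\,(0)$, $16\,(0)$\\
$PSL(3,3).2$ & order 4 & $13{:}6$ & $12\,(0)$\\
$PSU(3,3)$ & order 8 & $7{:}3$ & $6\,(0)$, $27\,(1)$\\
$PSU(3,3).2$ & order 4 & $7{:}6$ & $6\,(0)$, $27\,(9)$\\
$PSU(5,2)$ & Jordan type $(3,2)$ & $11{:}5$ & $10\,(4)$, $120\,(0)$, $1215\,(192)$\\
$Sp(4,4).4$ & order 4 & $17{:}16$ & $50\,(19)$\\
${}^3D_4(2)$ & $x^2$ a long root element & $13{:}4$ & $324\,(64)$, $3969\,(1195)$\\
${}^2F_4(2)'$, ${}^2F_4(2)$ & order 4 & $13{:}6$, $13{:}12$ & $675$, $1728$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Small cases. An entry $d\,(c)$ means $\chi(1)=d$ and $|\chi(x)|^2\le c$.}\label{small}
\end{table}

\begin{lem}\label{smalllem}
The elements in Table~\ref{small} are not tame. Neither is an element of $PSU(4,2)$ of Jordan type $(3,1)$.
\end{lem}
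\begin{proof}
In each row write $N=r{:}e$, and let $s\in G_0$ have order $r$. Then $N=N_G(\gen s)$, and the maximal subgroups of $G$ show that every solvable subgroup containing $s$ lies in $N$. The number of pairs $(a,b)$ of conjugates of $x$ with $a^{-1}b=s$ is
\[
\nu=\frac{|G_0|}{|C_{G_0}(x)|^2}\,\Sigma,\qquad
\Sigma=\sum_\chi\frac{|\chi(x)|^2\,\ol{\chi(s)}}{\chi(1)}.
\]
Here $\chi$ runs over the $x$-invariant irreducible characters of $G_0$, each extended to $G$. If $x$ is tame, then every such pair lies in $N$, so $\nu\le|x^G\cap N|$.

We have $\chi(s)\in\{0,\pm1\}$, except for one family of algebraically conjugate characters. Its members are not invariant if $x\notin G_0$. If $x\in G_0$, they agree on $x$ and their values at $s$ sum to $\pm1$, so we count them as one term. The table lists all terms with negative sign. The bounds $192$, $19$ and $1195$ follow from $\sum_\chi|\chi(x)|^2=|C_{G_0}(x)|$, and the others are character values.

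In the first seven rows we obtain $\Sigma>0$, whereas $x^G\cap N$ is empty. For $Sp(4,4).4$, note that the elements of order $4$ in $N$ lie in $G_0$. For ${}^3D_4(2)$, note that a long root element inverts no element of order $13$.

In the last row $\Sigma\ge1-(|C_{G_0}(x)|-1)/675$, and $|C_{G_0}(x)|$ is $640$ or at most $192$. In the first case $\Sigma>0$, and $x^G$ misses $N$ because $x$ centralizes no element of order $3$. In the second case $\nu>300$, while $N$ has at most $26$ elements of order $4$.

Finally, $PSU(4,2)$ has five classes of maximal subgroups, of indices $27$, $36$, $40$, $40$ and $45$. An element $x$ of type $(3,1)$, which is class 4A, has $3$, $0$, $4$, $0$ and $1$ fixed points in the corresponding actions. Counting as in \cite{G1}, the proportion of its conjugates that share a maximal subgroup with $x$ is at most $9/27+16/40+1/45<1$.
\end{proof}

Suppose that $G_0$ is of Lie type over $\F_q$, in characteristic $p$. Then $G_0$ is the socle of $\ol G_F$, where $\ol G$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. The groups
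\[
PSL(2,4),\ PSL(3,2),\ PSL(4,2),\ PSU(4,2),\ Sp(4,2)',\ G_2(2)',\ {}^2G_2(3)'
\]
will be treated as $PSL(2,5)$, $PSL(2,7)$, $A_8$, $\Omega(5,3)$, $PSL(2,9)$, $PSU(3,3)$ and $PSL(2,8)$ respectively. We use the Borel--Tits theorem \cite[3.1.3]{GLS} in the following form: a group of automorphisms that normalizes a nontrivial $p$-subgroup of a group of Lie type normalizes a proper parabolic subgroup.

The next lemma is a form of Shintani descent.

\begin{lem}\label{three}
If $G_0$ is of Lie type, then we may assume that one of the following holds.

{\rm (a)} $x$ is an automorphism of the algebraic group $\ol G$ commuting with $F$.

{\rm (b)} $x$ is induced by a Steinberg endomorphism $\sigma$ with $F=\sigma^4$.

{\rm (c)} $x$ is induced by a Steinberg endomorphism $\sigma$ with $F=\sigma^2\tau$, where $\tau$ is an involutory automorphism of the algebraic group $\ol G$ that commutes with $\sigma$ and induces $t$.
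\end{lem}
\begin{proof}
Let $\mathcal A$ be the group of abstract automorphisms of $\ol G$ generated by its bijective endomorphisms. Then $\Aut(G_0)=C_{\mathcal A}(F)/\gen F$ by \cite[2.5.4]{GLS}. The preimage $A$ of $\gen x$ is abelian, and $A=A_0\times\gen\sigma$, where $A_0$ is a finite group of algebraic automorphisms and $\sigma$ is a Steinberg endomorphism. The group $A_0$ embeds in the cyclic group $A/\gen F$ of order $4$. The cases $|A_0|=4$, $1$, $2$ give (a), (b), (c).
\end{proof}

In case (a) we call $x$ \emph{algebraic}. Then $t\in\ol G_F$, and $x$ is either inner-diagonal or of \emph{graph type}, according as it does or does not lie in $\ol G$.

\section{Alternating Groups}

Let $G_0=A_n$ with $n\ge7$; the groups $A_5$ and $A_6$ are covered by the next section. The permutation $x$ has a $4$-cycle. If it also has a fixed point or a $2$-cycle, then it reduces to $A_5$ or $A_6$. Otherwise let $\Delta$ be the union of two of its $4$-cycles. The restriction of $x$ to $\Delta$ lies in a subgroup $PSL(2,7)$ of $\mathrm{Alt}(\Delta)$, so $x$ reduces to $PSL(2,7)$.

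\section{$PSL(2,q)$}

Let $G_0=PSL(2,q)$ with $q\ge5$. By Dickson's theorem, a solvable subgroup of $G_0$ or of $PGL(2,q)$ fixes a point of the projective line over $\ol\F_q$, normalizes a torus, or is $A_4$ or $S_4$. In characteristic $2$ one of the first two alternatives holds.

\subsection{$x$ inner-diagonal}
Here $q$ is odd, say $q\equiv\epsilon\pmod 4$ with $\epsilon=\pm1$. The elements of order $4$ in $PGL(2,q)$ form a single $G_0$-class, of size $q(q+\epsilon)$. If $y$ is one of them and $\gen{x,y}$ is solvable, then $x$ and $y$ have a common fixed point or generate $S_4$. The first alternative holds for $2+4(q-1)$ elements $y$ if $\epsilon=1$, and for two if $\epsilon=-1$. Also, $x$ lies in $(q-\epsilon)/4$ subgroups $S_4$, each of which contributes four more elements. The totals $5q-3$ and $q+3$ are less than $q(q+\epsilon)$, a contradiction.

\subsection{$x$ not inner-diagonal}
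By the Lang--Steinberg theorem we may assume that $\sigma$ is the standard Frobenius map, with fixed field $\F_{q_0}$. It suffices to find a semisimple element $y\ne1$ of odd order in $G_0$, inverted by $t$, such that $y$ has order at least $5$ if $p$ is odd, and the pair $\{a,b\}$ of fixed points of $y$ is disjoint from its image under $\sigma$. For then $\gen{y,y^x}$ is not solvable, contrary to Lemma~\ref{inv}.

Suppose that $F=\sigma^4$, and put $r=q_0^2$. If $p$ is odd, then $r-q_0\ge6$ points of the line over $\F_r$ are moved by $\sigma$. Choose $a$ and $b$ among them, in different $\sigma$-orbits. Then $t$ acts on the torus fixing $a$ and $b$ as the $r$th power map, and we take $y$ of order $(r+1)/2$. If $p=2$, choose $a$ in a $\sigma$-orbit of length $4$ and put $b=a^t$. Now $t$ acts as the $(-r)$th power map, and we take $y$ of order $r-1$.

Suppose that $F=\sigma^2\tau$, so that $q=q_0^2$, $q_0\ge3$ and $\tau\in PGL(2,q_0)$. We want a point $a$ over $\F_q$ that is fixed by none of $\sigma$, $\sigma\tau$ and $\tau$. These maps have $q_0+1$, $q_0+1$ and at most $2$ fixed points. So $a$ exists unless $q_0=3$ and $\tau$ fixes no point over $\F_3$. Put $b=a^\tau$. Then $F$ interchanges $a$ and $b$, and $t$ inverts the torus fixing them. We take $y$ of order $(q+1)/(2,q-1)$ in this torus.

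In the excluded case, the centralizer of $x$ in $PGL(2,9)$ is $C_{PGL(2,3)}(\tau)$, of order $8$. For the elements of order $4$ in $M_{10}\setminus A_6$ this centralizer has order $4$. Hence $x$ is a $4$-cycle in $S_6$, and it reduces to $A_5$.

\section{Outer Automorphisms}

From now until Section~\ref{secspor}, $G_0$ is of Lie type and $\ol G$ has rank at least $2$.

\begin{lem}\label{alg}
The automorphism $x$ is algebraic.
\end{lem}
\begin{proof}
Suppose that (b) or (c) of Lemma~\ref{three} holds. Assume first that $\sigma$ is not of Suzuki--Ree type. Then $q$ is a square, so no group of Lie type over an extension of $\F_q$ is solvable or isomorphic to $PSU(m,3)$. In case (b), the subgroup of type $A_1$ belonging to the highest root is $\sigma$-stable, and $x$ reduces to $PSL(2,q)$. In case (c), it suffices to find a proper connected subgroup $\ol M$, stable under $\sigma$ and $\tau$, such that $\tau$ acts nontrivially on $\ol M/R(\ol M)$.

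Let $\ol G$ be of type $A_2$, and suppose that $\ol G_\sigma$ is unitary or that $\tau$ is of graph type. Then $\tau$ maps some $\sigma$-stable root subgroup $\ol Z$ to an opposite one. Indeed, in the unitary case distinct $\sigma$-stable root subgroups are opposite. In the linear case $\tau$ is defined by a symmetric bilinear form, and we use the flag given by an orthogonal basis. Take $\ol M=\gen{\ol Z,\ol Z^\tau}$.

In the remaining cases, the building of $\ol G_\sigma$ has rank at least $2$, and $\tau$ preserves types if the rank is $2$. Moreover, $\tau$ normalizes a proper parabolic subgroup of $\ol G_\sigma$. This is clear if $p=2$. If $p$ is odd, then $\dim C_{\ol G}(\tau)$ is at least the number of positive roots, so $\tau$ centralizes an element of order $p$ in $\ol G_\sigma$, and the Borel--Tits theorem applies.

Suppose that no parabolic subgroup can serve as $\ol M$. Then a minimal parabolic subgroup stable under $\sigma$ and $\tau$ is a Borel subgroup, so $\tau$ fixes a chamber. If $\tau$ interchanged two types, it would act nontrivially on the corresponding proper residue of rank $2$. Hence it preserves types, and it fixes every chamber adjacent to a fixed chamber. By connectedness $\tau=1$, a contradiction.

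Now let $\sigma$ be of Suzuki--Ree type.

\emph{Type $F_4$.} There is a $\sigma$-stable subsystem subgroup of type $B_2$ on which $t$ acts nontrivially. In case (c) this holds because both classes of involutions in $\ol G_\sigma={}^2F_4(q)$ meet ${}^2B_2(q)\times{}^2B_2(q)$; see \cite{Sh,Ma}. So $x$ reduces to $Sp(4,q)'$.

\emph{Type $G_2$.} Choose an involution $z\in\ol G_\sigma$. In case (c), choose it to commute with $\tau$ and to be different from $\tau$. Then $t$ acts nontrivially on $C_{\ol G}(z)_F$, which is of type $A_1A_1$. So $x$ reduces to $PSL(2,q)$ unless $q=3$. The group $G_2(3).2$ has only one class of outer elements of order $4$, and this class meets $PGL(2,13)$.

\emph{Type $B_2$.} We may assume that $\sigma=\rho^m$, where $m$ is odd and $\ol G_\rho={}^2B_2(2)$. In case (b), $t$ acts nontrivially on $\ol G_{\rho^4}=Sp(4,4)$. So $m=1$, and Lemma~\ref{smalllem} applies. In case (c) we may take $\tau\in\ol G_\rho$, since $\ol G_\sigma$ has one class of involutions. Then $F=(\rho^2\tau)^m$, and $x$ reduces to the derived group of $\ol G_{\rho^2\tau}\cong Sp(4,2)$.
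\end{proof}

\section{Semisimple Elements}\label{secss}

In this section and the next, $p$ is odd. The automorphism group of ${}^2G_2(q)$ has no element of order $4$, so this family does not occur. Put $\ol C=C_{\ol G}(x)^\circ$. For centralizers of involutory automorphisms, see \cite[Tables 4.3.1 and 4.5.1]{GLS}.

\begin{lem}\label{torus}
If $\ol C$ is a torus, then $x$ is inner-diagonal and $\ol G$ is of type $A_2$, $A_3$ or $B_2$.
\end{lem}
\begin{proof}
The order of a regular semisimple element of $\ol G$ is at least the Coxeter number. This settles the inner-diagonal case, so let $x$ be of graph type. In type $A_{n-1}$, the group $\ol C$ is an image of $SO_a\times Sp_b$ with $b\ge2$, or of $GL_{n/2}$ with $n\ge4$. In type $D_n$, it is an image of $SO_a\times SO_b\times GL_c$, with $a$ and $b$ odd and $a+b+2c=2n\ge8$. In type $E_6$, the element $x$ induces an automorphism of order at most $2$ on the factor $A_5$ or $D_5$ of $C_{\ol G}(t)$. In no case is $\ol C$ a torus.
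\end{proof}

\begin{lem}\label{z}
If $\ol C$ is not a torus, then there is an involutory algebraic automorphism $z\ne t$, commuting with $x$ and $F$, such that $t$ is a noncentral element of $\ol D=C_{\ol G}(z)^\circ$. Any involution of $\ol C_F$ other than $t$ may be taken as $z$.
\end{lem}
\begin{proof}
Let $z\ne t$ be an involution of $\ol C_F$, and let $\ol T_0$ be a maximal torus of $\ol C$ containing $z$. Then $C_{\ol G}(\ol T_0)$ is a maximal torus of $\ol G$ containing $z$ and $t$, so $t\in\ol D$.

If there is no such involution, then $\ol C_F$ contains a subgroup $SL(2,q^i)$ with centre $\gen t$. Choose $k$ of order $4$ in this subgroup and put $z=xk$. Then $z$ is an involution other than $t$. A torus of $\ol C$ containing $k$ centralizes $z$ and contains $t=k^2$, so again $t\in\ol D$.

If $z$ is of graph type, then $Z(\ol D)=1$. If $z\in\ol G$, then for a suitable base the root system of $\ol D$ contains all simple roots but one. So $Z(\ol D)$ has a cyclic character group, and $z$ is its only involution. In both cases $t\notin Z(\ol D)$.
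\end{proof}

\subsection{Similarities}\label{sim}
Suppose that $G_0$ is symplectic or orthogonal, with natural module $V$ of dimension $n$. After applying triality if necessary, $x$ is induced by a similarity $\hat x$, with multiplier $\mu$ say. Then $u=\mu^{-1}\hat x^2$ is a nonscalar isometry inducing $t$, and $u^2=\pm1$. Call a minimal nonzero nondegenerate $\hat x$-invariant subspace a \emph{block}. The space $V$ is an orthogonal sum of blocks.

If $u^2=1$, write $V=V_+\perp V_-$ for the eigenspace decomposition of $u$. The map $\hat x$ is self-adjoint on $V_+$ and skew-adjoint on $V_-$. In the orthogonal case, both spaces are sums of blocks of dimension at most $2$. Indeed, $\gen{v,v\hat x}$ is a block for each nonsingular $v\in V_-$. The space $V_+$ is either an orthogonal sum of eigenspaces of $\hat x$, or carries a symmetric form over $\F_q[\hat x]\cong\F_{q^2}$, which can be diagonalized.

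We also regard $PSL^\epsilon(4,q)$ as $P\Omega^\epsilon(6,q)$. Here $u^2=1$ precisely when a lift of $t$ to dimension $4$ has two eigenvalues of multiplicity $2$.

\subsection{$q\ge5$}
If $\ol C$ is not a torus, then by Lemma~\ref{z} the element $t$ acts nontrivially on a component of $\ol D_F$. This component is defined over an extension of $\F_q$, a contradiction. So Lemma~\ref{torus} applies, and $x$ is regular.

In type $A_2$, the eigenvalues of a lift of $x$ are proportional to $1,i,-i$, where $i^2=-1$. Hence $x$ is conjugate in $\ol G_F$ to an element of $SO(3,q)$, and it reduces to $PSL(2,q)$. In types $B_2$ and $A_3$, use the orthogonal module of dimension $5$ or $6$, on which $u^2=1$. A block from $V_+$ and a block from $V_-$ span a subspace of dimension $3$ or $4$ on which $u$ is not scalar. So $x$ reduces to $PSL(2,q)$ or $PSL(2,q^2)$.

\subsection{Exceptional groups over $\F_3$}
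The two classes of elements of order $4$ in $G_2(3)$ are fused in its automorphism group. So if $G_0=G_2(3)$, then $x$ reduces to $PSL(3,3)$.

For the other exceptional groups, including ${}^3D_4(3)$, choose $z$ as in Lemma~\ref{z}. The possible types of $\ol D$ are
\[
A_1^4;\quad B_4,\ A_1C_3;\quad A_1A_5,\ D_5T_1,\ F_4,\ C_4;\quad A_1D_6,\ A_7,\ E_6T_1;\quad D_8,\ A_1E_7.
\]
In each case $\ol D_F$ has a unique component $K$, which for ${}^3D_4(3)$ is $SL(2,27)$. The centralizer of $K$ in $\ol D_F$ is cyclic or $SL(2,3)$, and it contains no involution other than $z$. Hence $x$ reduces to $K/Z(K)$.

By Lemma~\ref{ind}, $x$ induces a reflection on $K/Z(K)$, which is $PSU(6,3)$ in ${}^2E_6(3)$ or $PSU(8,3)$ in $E_7(3)$. So $x$ centralizes a natural subgroup $SU(5,3)$ of $K$. Choose $z$ afresh as the element $\mathrm{diag}(-1,-1,-1,-1,1)$ of this subgroup. It is different from $t$, and it is the product of the central involutions of two commuting long root subgroups $SL(2,3)$. Now $\ol D$ has type $D_5T_1$ or $A_1D_6$ respectively, and we have a contradiction.

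\section{Classical Groups over $\F_3$}

We keep the notation of Section~\ref{sim}. If $u^2=-1$, then $\hat x^4=-1$. So $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are the kernels of $\hat x^2+\hat x-1$ and $\hat x^2-\hat x-1$. If $\mu=1$, these are totally singular, of even dimension $n/2$, and for $n\ge6$ the element $x$ reduces to $PSL(n/2,3)$. If $\mu=-1$, they are orthogonal to each other, and each is a hermitian space over $\F_3[\hat x]\cong\F_9$. The blocks then have dimension $2$.

\subsection{Case S}
Since $PSp(4,3)\cong\Omega(5,3)$, let $n\ge6$. Suppose that $u^2=\mu=\pm1$. Then the blocks have dimension $2$, and $u$ is nonscalar on the sum of two suitable blocks. So $x$ reduces to $PSp(4,3)$.

The remaining possibility is $u^2=1$ and $\mu=-1$. Take $0\ne v\in V_+$ and an eigenvector $w\in V_-$ of $\hat x$. Then $\gen{v,v\hat x,w}$ is a totally isotropic invariant $3$-space, and $x$ reduces to $PSL(3,3)$.

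\subsection{Case O}\label{O3}
On the orthogonal module for $PSU(4,3)$, a reflection of order $4$ has $u^2=-1$, and it has only two distinct eigenvalues.

Let $n\ge7$. If $u^2=1$, take a sum of blocks of dimension $5$ or $6$ that meets both $V_+$ and $V_-$. This gives a reduction which contradicts Lemma~\ref{ind}. Now let $u^2=\mu=-1$. If $V_1$ and $V_2$ are both nonzero, take a sum of three blocks meeting both. On this $6$-space $\hat x$ has four distinct eigenvalues, so we again have a contradiction. Otherwise the hermitian space $V$ has a totally isotropic plane over $\F_9$, and $x$ reduces to $PSL(4,3)$.

Let $n=5$, so that we may take $\hat x\in SO(5,3)$. If $\dim V_-=2$, then $V_-$ is of minus type. The space $V_+$ contains an invariant hyperbolic plane, because one of the eigenspaces of $\hat x$ in it has dimension at least $2$. So $x$ reduces to $\Omega^-(4,3)\cong A_6$. If $\dim V_-=4$, then $x$ lies in class 4A of $G_0\cong PSU(4,2)$, and Lemma~\ref{smalllem} applies.

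Let $n=6$ and $u^2=1$. If $\mu=1$, then $x$ reduces to $\Omega(v^\perp)=\Omega(5,3)$, where $v\in V_+$ is a nonsingular eigenvector. So let $\mu=-1$. Then $V_-$ is an orthogonal sum of hyperbolic planes $\gen{e_j,f_j}$, with $e_j\hat x=e_j$ and $f_j\hat x=-f_j$. If $V_+$ contains a block of minus type, then $x$ reduces to $\Omega^-(4,3)$. This happens when $\dim V_+=4$, since a nondegenerate binary form over $\F_9$ represents every nonzero scalar. We are left with the case where $V_+$ is a hyperbolic plane, whose two singular points are interchanged by $\hat x$. Let $\gen e$ be one of them. Then $\hat x$ interchanges the totally singular subspace
\[
\gen{e,\ e_1+f_2,\ e_2-f_1}
\]
with a complement, and $u$ is not scalar on it. So $x$ reduces to $PSL(3,3)$.

\subsection{Cases L and U}
Let $V$ be the natural module, of dimension $n\ge3$, and let $\hat t$ be a lift of $t$. We claim that $x$ normalizes the group $SL^\epsilon(W)$ of a subspace $W$, nondegenerate in the unitary case, of one of two kinds:
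\begin{itemize}
\item[(1)] $\dim W=3$, $\hat t$ is not scalar on $W$, and $x$ does not induce a unitary reflection;
\item[(2)] $\dim W=4$, and $\hat t$ has two eigenvalues of multiplicity $2$ on $W$.
\end{itemize}

Suppose that $x$ is inner-diagonal, with lift $\hat x$ and $\hat x^4=\lambda$. In the linear case, if $\lambda=1$ then we add an irreducible summand of dimension $2$ to one of dimension $1$. If $\lambda=-1$, we add two irreducible summands of dimension $2$.

In the unitary case with $\lambda=1$, there is an orthonormal basis of eigenvectors. Since $x$ is not a reflection, $\hat x$ has three distinct eigenvalues, giving (1), or two of multiplicity at least $2$, giving (2). If $\lambda=-1$, then $V$ is an orthogonal sum of invariant hyperbolic planes on which $\hat t$ is scalar, and two planes with different scalars give (2). If $\lambda=\pm i$, then the two eigenspaces of $\hat t$ are totally isotropic and dual to each other. An irreducible $2$-dimensional summand of one, together with its dual in the other, gives (2).

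Suppose that $x$ is of graph type. In the linear case $x$ is defined by a nondegenerate bilinear form $B$, with $B(v,w)=B(w,v\hat t)$. In the unitary case it is induced by a semilinear isometry $\hat x$, with $\hat t=\hat x^2$. In both cases $\hat t^2=\pm1$. If $\hat t^2=1$, then $V$ is an orthogonal sum of invariant nondegenerate $1$-spaces on which $\hat t=1$ and planes on which $\hat t=-1$. This gives (1). If $\hat t^2=-1$, it is an orthogonal sum of invariant nondegenerate planes on which $\hat t$ has eigenvalues $\pm i$. This gives (2), and proves the claim.

By Lemma~\ref{ind} we have $W=V$. Case (2) was treated in Section~\ref{O3}. Case (1) is covered by Lemma~\ref{smalllem}, except for the elements of $PSU(3,3)$ with three distinct eigenvalues. These form class 4C, which meets $PSL(2,7)$.

\section{Classical Groups in Characteristic $2$}

From now until Section~\ref{secspor}, $p=2$. Thus $t\in G_0$.

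\subsection{Cases L and U}
Suppose that $x$ is of graph type. As above, it is defined by a bilinear form $B$; in the unitary case $B(v,w)=(v,w\hat x)$. Now $\hat t^2=1$. Put $N=\hat t+1$, and consider the nonzero alternating form
\[
A(v,w)=B(v,w)+B(w,v)=B(w,vN).
\]
Choose $a$ and $b$ with $A(a,b)\ne0$. In the unitary case we can take $b=a\hat x$, since $A(a,a\hat x)=(aN,a)$ and the hermitian form $(vN,w)$ is nonzero. The form $B$ vanishes on $\gen{aN,bN}$ and pairs this space perfectly with $\gen{a,b}$. So $\gen{a,b,aN,bN}$ is an invariant nondegenerate $4$-space on which $\hat t\ne1$. Hence $n=4$, which belongs to Case O below.

Now suppose that $x\in G_0$, so that $x$ has a Jordan block of size $3$ or $4$. In the linear case $x$ is regular unipotent on some invariant $3$-space, so $n=3$. Then $x$ is conjugate under $PGL(3,q)$ to an element of the subfield subgroup $PSL(3,2)$, a contradiction.

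In the unitary case $V$ is an orthogonal sum of Jordan blocks \cite{Wall}. If $q\ge4$, it follows that $n\le4$. If $q=2$, then $x$ reduces to $PSU(4,2)$ unless all its blocks have size $2$ or $3$. In that event its Jordan type is $(3,2)$ or $(3,3)$, by minimality. The first type is in Table~\ref{small}. An element of the second type acts with a single Jordan block on a totally isotropic $3$-space, so it reduces to $PSL(3,4)$.

It remains to treat $PSU(3,q)$ with $q\ge4$. The transvection $t$ lies in a subgroup $SU(2,q)$, where it inverts an element $y$ of prime order at least $5$. The solvable group $\gen{x,y}$ is not contained in a Borel subgroup, since $t$ would lie in its normal Sylow $2$-subgroup. By \cite[6.5.3]{GLS}, the other maximal subgroups that contain elements of order $4$ are subfield subgroups. These are $\{2,3\}$-groups or give a reduction, and we have a contradiction.

\subsection{Case O}
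Let $G_0=\Omega^\epsilon(n,q)$, with $n\ge6$ even and $(n,q)\ne(6,2)$. After applying triality if necessary, $x\in O^\epsilon(n,q)$. If $x$ fixes a nonsingular vector, then it reduces to $Sp(n-2,q)'$. So every nonzero vector $v$ fixed by $x$ is singular, and by Lemma~\ref{ind} the element $t$ acts trivially on $v^\perp/\gen v$. This implies that $[V,t]$ has dimension $2$ and contains $v$.

Thus $C_V(x)\le[V,t]$, and $x$ has at most two Jordan blocks. Since $\dim[V,t]=2$, the only possibility is $n=6$, with two blocks of size $3$. Then $x\in G_0$, and $[V,t]$ is totally singular, so $t$ is a transvection of $SL^\epsilon(4,q)$. Hence $x$ has Jordan type $(3,1)$ in that group, and it reduces to $PSL^\epsilon(3,q)$.

\subsection{Case S}
For $q$ even, every element of $Sp(n,q)$ lies in a subgroup $O^\pm(n,q)$ \cite{Dye}. So $x$ reduces to a simple factor of $\Omega^\pm(n,q)$. Recall here that $(n,q)\ne(4,2)$.

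\section{$F_4(q)$, $E_l(q)$ and ${}^2E_6(q)$ in Characteristic $2$}\label{secE}

Two long root subgroups of $\ol G$ either generate a unipotent group, or are opposite and generate $SL_2$. We shall consider the group generated by the $\gen x$-orbit of a suitable long root subgroup. For a connected $F$-stable subgroup $\ol M$, write $M=O^{2'}(\ol M_F)$.

\begin{lem}\label{O2}
If a subgroup $Y$ of $G$ contains $x$ and normalizes a nontrivial $2$-subgroup of $G_0$, then $t\in O_2(Y)$.
\end{lem}
\begin{proof}
By the Borel--Tits theorem, it suffices to show that $t\in O_2(P)$ for each proper $x$-invariant parabolic subgroup $P$ of $G_0$. By Lemma~\ref{ind}, $t$ acts trivially on the nonsolvable factors of $P/O_2(P)$. So if $t\notin O_2(P)$, then $t$ acts nontrivially on a factor $SL(2,2)$. This group has no automorphism of order $4$, so $x$ does not normalize it. Hence $G_0=E_6(2)$ and $x$ is of graph type.

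Let $B\le P$ be an $x$-invariant Borel subgroup. Then $t\in O_2(B)$ has a nontrivial coordinate at a simple root that is moved by the graph symmetry. Therefore $t$ acts nontrivially on the Levi factor $SL(6,2)$ of an $x$-invariant parabolic subgroup containing $B$. This is a contradiction.
\end{proof}

\begin{lem}\label{opp}
We may assume that there is an $F$-stable long root subgroup $\ol Z$ that is opposite to $\ol Z^t$.
\end{lem}
\begin{proof}
The element $t$ fixes some chamber and moves an adjacent one. So, for a suitable Borel subgroup $B$ containing $t$, it has a nontrivial coordinate at a simple root $\alpha$. If $\alpha$ is long, take the root subgroup belonging to $-\alpha$. This subgroup and its image under $t$ generate $SL(2,q)$ modulo the radical of the minimal parabolic subgroup of $\alpha$.

If $\alpha$ is short and $G_0=F_4(q)$, first apply a graph automorphism of $G_0$. If $\alpha$ is short and $G_0={}^2E_6(q)$, then $t$ induces an involution in the Levi factor $SU(6,q)$ of a parabolic subgroup containing $B$. It maps some isotropic vector $v$ to a vector not orthogonal to $v$, and we take the group of transvections with centre $\gen v$.
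\end{proof}

Put
\[
\ol K=\gen{\ol Z,\ol Z^t},\qquad \ol H=\gen{\ol K,\ol K^x}.
\]
The group $\ol H$ is connected, is stable under $x$ and $F$, and is generated by four long root subgroups. Consider the module of dimension $26$, $27$, $56$ or $248$ for the simply connected group of type $F_4$, $E_6$, $E_7$ or $E_8$. The commutator space of a long root subgroup has dimension $6$, $6$, $12$ or $58$ respectively. Each is less than a quarter of the whole, so $\ol H\ne\ol G$.

For $1\ne z\in Z$, the commutator $[z,t]$ has odd order greater than $1$. So $t\notin O_2(H\gen x)$, and Lemma~\ref{O2} shows that $\ol H$ has trivial unipotent radical. Hence $\ol H$ is semisimple.

The group $\ol Z$ lies in a single simple factor of $\ol H$. For suppose that it projects nontrivially to two factors $\ol H_1$ and $\ol H_2$. Choose $h\in\ol H_1$ such that $\gen{\ol Z,\ol Z^h}$ is not unipotent. This group is then $SL_2$, yet its projection to $\ol H_2/Z(\ol H_2)$ is nontrivial and unipotent, which is absurd. It follows that $\ol H$ is simple, or is the commuting product of $\ol K$ and $\ol K^x$.

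Since $t$ acts nontrivially on $H$, Lemma~\ref{ind} now forces $q=2$ and leaves two possibilities. Either $H$ is solvable and $\ol H$ has type $A_1$, $A_1A_1$ or $A_2$, or $H=G_2(2)$ and $x$ induces a reflection on $H'\cong PSU(3,3)$.

In each case $z$ is a long root element of $\ol H$. For $G_2(2)$ this is because two conjugates of $z$ have product of order at most $4$, whereas short root involutions invert elements of order $7$. Since $C_{\ol H}(z)$ centralizes $\ol Z$, the group $\ol Z$ is the root subgroup of $\ol H$ containing $z$. So the long root subgroups of $\ol H$ are long root subgroups of $\ol G$.

If $H$ is solvable, put $\ol M=\ol H$. If $H=G_2(2)$, then $x$ normalizes a Sylow $3$-subgroup $R$ of $H$, and $t$ acts nontrivially on $R$. In this case put $\ol M=C_{\ol H}(Z(R))$, which is of type $A_2$ and is generated by long root subgroups. In all cases $\ol M$ is stable under $x$ and $F$, and
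\begin{equation}\label{notO2}
t\notin O_2(M\gen x).
\end{equation}

The group $\ol M$ is generated by long root $SL_2$-subgroups $\ol K_1$ and $\ol K_2$, possibly equal, which have commuting maximal tori $\ol S_1$ and $\ol S_2$. Since $C_{\ol G}(\ol S_j)=\ol S_jC_{\ol G}(\ol K_j)$, a maximal torus of $\ol G$ containing $\ol S_1\ol S_2$ normalizes both $\ol K_j$. So $\ol M$ is a subsystem subgroup of rank at most $2$ whose roots are long. In $F_4$, $E_6$, $E_7$ and $E_8$ there is a root orthogonal to any such subsystem, and its root subgroup centralizes $\ol M$.

Therefore $C_{G_0}(\ol M)$ has even order. The $2$-element $x$ normalizes one of its Sylow $2$-subgroups, and $M$ centralizes this subgroup. Now Lemma~\ref{O2} contradicts \eqref{notO2}.

\section{$G_2(q)$, ${}^2B_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)$ in Characteristic $2$}

The Tits group is covered by Lemma~\ref{smalllem}. In all other cases $G=G_0$.

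\begin{lem}\label{normal}
Suppose that $t$ inverts a cyclic subgroup $T$ of odd order, that $N=N_G(T)$ is the only maximal subgroup containing $T$, and that $C_N(t)$ is cyclic. Then $\gen x$ is normal in $C_G(t)$.
\end{lem}
\begin{proof}
By Lemma~\ref{inv}, every conjugate of $x$ with square $t$ lies in $N$, and hence in the cyclic group $C_N(t)$.
\end{proof}

\subsection{$G_2(q)$, $q\ge4$}
Embed $G$ in $Sp(6,q)$. By \cite{Dye}, $x$ preserves a quadratic form, whose stabilizer in $G$ is $SL^\pm(3,q).2$. So $x$ reduces to $PSL^\pm(3,q)$.

\subsection{${}^2B_2(q)$}
By \cite{Su}, Lemma~\ref{normal} applies with $|T|=q+\sqrt{2q}+1$ and $N=T{:}4$. However, $|C_G(t):C_G(x)|=q/2>2$.

\subsection{${}^3D_4(q)$}
There are two classes of involutions. Suppose that $t$ is a long root element. By Lemma~\ref{smalllem} we have $q\ge4$. Let $\ol Z_0$ be the root subgroup containing $t$, and let $\ol Z$ be an $F$-stable opposite. Define $\ol H$ as in Section~\ref{secE}. Then $\ol H\le\gen{\ol Z_0,\ol Z,\ol Z^x}$, so its commutator space on an $8$-dimensional module has dimension at most $6$. Thus $\ol H\ne\ol G$. Lemma~\ref{O2} holds here too, as the Levi factors of the maximal parabolic subgroups are nonsolvable. So $\ol H$ is semisimple, and $x$ reduces to a simple factor of $H$, a contradiction.

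Suppose that $t$ is in the other class. A long root element can only invert elements of odd order dividing $q\pm1$. So the class of $t$ contains the involutions of the short root subgroup $SL(2,q^3)$, and also the involutions that invert a cyclic torus $T$ of order $q^4-q^2+1$. By \cite{Kl}, Lemma~\ref{normal} applies with $N=T{:}4$. Hence $x$ commutes with every element of odd order in $C_G(t)$. But $t$ commutes with an element of order $q+1$ in a long root subgroup $SL(2,q)$. The centralizer of that element is $(q+1)\times SL(2,q^3)$, which has no element of order $4$.

\subsection{${}^2F_4(q)$, $q\ge8$}
We use the following facts from \cite{Sh,Ma}. There are two classes of involutions, one of which consists of the root involutions. Suppose that two root involutions have product $a\ne1$ of odd order. Then they lie in a subgroup $K\cong{}^2B_2(q)$ with $K_1=C_G(K)\cong{}^2B_2(q)$, and
\[
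C_G(K_1)=K,\qquad C_G(a)=C_K(a)\times K_1,
\]
with $C_K(a)$ cyclic. In particular, $a$ has order prime to $3$. The Sylow $r$-subgroups of $G$ are abelian for $r\ge5$.

Suppose that $t$ is not a root involution. Then it inverts a cyclic torus $T$ of order $q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$, and Lemma~\ref{normal} applies with $N=T{:}12$. Also, $t$ lies in a Levi subgroup $(q-1)\times SL(2,q)$, which is the centralizer of an element of order $q-1$. As before, $x$ commutes with that element, which is impossible.

Suppose that $t$ is a root involution. Choose $y\ne1$ of odd order inverted by $t$, and put $Y=\gen{x,y}$. This group is solvable, and $t\notin O_2(Y)$. Lemma~\ref{O2} again holds, so $O_2(Y)=1$. Hence $t$ acts nontrivially on $O_r(Y)$ for some odd prime $r$. Then $t$ inverts an element of order $r$, so $r\ge5$ and $O_r(Y)$ is abelian.

The group $A=[O_r(Y),t]$ is normalized by $x$ and inverted by $t$. Take $a\in A$ of order $r$, and let $K$ and $K_1$ be as above, with $t\in K$. Since $t$ centralizes $K_1$, we have $A\le C_K(a)$, so $A$ is cyclic. Thus $x$ normalizes $\gen a$, hence $K_1=C_G(a)'$, and hence $K$. So $x$ reduces to ${}^2B_2(q)$.

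\section{Sporadic Groups}\label{secspor}

\subsection{$x\in G_0$}
By \cite[Theorem 3.1]{DPZ}, a sporadic simple group is generated by two conjugates of any element of order $4$, except for class 4A of $HS$ and possibly for the Monster. In $HS$, class 4A is the only class of elements of order $4$ that commute with an element of order $5$. It therefore contains the outer elements of order $4$ of the subgroup $PSU(3,5){:}2$.

In the Monster, two conjugates of $x$ have product of order $59$ \cite[Section 3.3]{DPZ}. The solvable group that they generate has a Hall $\{2,59\}$-subgroup $Y$ of even order. Since $2$ has order $58$ modulo $59$ and $|Y|_2\le2^{46}$, the elements of order $59$ in $Y$ centralize $O_2(Y)$. But a subgroup of order $59$ has normalizer $59{:}29$ in the Monster. So $O_2(Y)=1$ and $Y\le59{:}29$, a contradiction.

\subsection{$x\notin G_0$}
Table~\ref{spor} covers nine of the twelve groups $G_0.2$. Its second column gives the number of classes of elements of order $4$ outside $G_0$. The listed almost simple subgroups contain that many pairwise nonconjugate elements of this kind, which are distinguished as in the last column. Each gives a reduction that contradicts Lemma~\ref{ind}.

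\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|l|}
\hline
$G_0$ & Classes & Subgroups of $G$ & Distinguished by\\
\hline
$O'N$ & 0 & & \\
$J_3$ & 1 & $PSL(2,16){:}4$ & \\
$McL$ & 1 & $PSU(3,5){:}2$ & \\
$He$ & 1 & $Sp(4,4){:}4$ & \\
$M_{12}$ & 2 & two classes of $PGL(2,11)$ & squares in 2A, 2B\\
$M_{22}$ & 2 & $PSL(3,4){:}2_2$, $PGL(2,11)$ & $4$, $0$ fixed points in degree $22$\\
$J_2$ & 2 & $G_2(2)$, $S_5$ (maximal) & squares in 2A, 2B\\
$Suz$ & 2 & $G_2(4){:}2$ (two elements) & squares in 2A, 2B\\
$HS$ & 3 & $M_{22}{:}2$ (two elements) & squares in 2A; character of degree $22$\\
 & & $S_5<5{:}4\times S_5$ & square in 2B\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Outer elements of order $4$}\label{spor}
\end{table}

The group $HN.2$ has three such classes. Elements of 4D and 4E commute with an element of class 3A, whose centralizer in $HN$ is $3\times A_9$, so they reduce to $A_9$. Class 4F is the only one with squares in 2B. It contains the elements of cycle type $4^22$ in the subgroup $S_{12}$, so these reduce to $A_{12}$.

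For the two Fischer groups, let $D$ be the class of $3$-transpositions; see \cite{As} for the facts used below. The normalizer of a maximal commuting subset $\mathcal B$ of $D$ is $2^{12}.M_{24}$ in $Fi_{24}$ and $2^{10}{:}M_{22}{:}2$ in $Fi_{22}.2$. It has odd index, so we may assume that it contains $x$. By Lemma~\ref{ind} we have $t\in\gen{\mathcal B}$. So the orbits of $\gen x$ on $\mathcal B$ have length at most $2$.

Let $G=Fi_{24}$. If $x$ fixes $d\in\mathcal B$, then it reduces to $Fi_{23}$. If $\{d,d'\}$ is an orbit, then $x$ normalizes $C_G(d,d')=2\times2.Fi_{22}$. So $t\in\gen{d,d'}\cap G_0$, that is, $t=dd'$. This cannot hold for all twelve orbits, since different pairs in $\mathcal B$ have different products.

Let $G=Fi_{22}.2$. If $x$ fixes $d\in D$, then $t=d$, because $C_{G_0}(d)=2.PSU(6,2)$. In that case $d$ is the only fixed point of $x$ on $\mathcal B$, which is impossible as $|\mathcal B|=22$. So $x$ fixes no member of $D$, and $t$ is a product of two or three members of $\mathcal B$.

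If $t=abc$, choose an orbit $\{d,d'\}\subset\mathcal B$ disjoint from $\{a,b,c\}$. In the section $PSU(4,2)$ of $C_{G_0}(d,d')$, the elements $a$, $b$, $c$ become commuting transvections. A product of three such transvections is nontrivial, so $x$ reduces to $PSU(4,2)$.

So $t=ab$. This pair is determined by $t$, so $x$ interchanges $a$ and $b$. Choose $d\in D$ commuting with $b$ but not with $a$, and put $e=d^x$. Then $e^x=d^a$, so $H=\gen{a,d,e,b}$ is $x$-invariant. If $d$ and $e$ do not commute, then $H\cong S_5$, and $x$ reduces to $A_5$. Hence $H=\gen{a,d}\times\gen{b,e}\cong S_3\times S_3$.

The members of $D$ that centralize $\gen{a,d}$ may be identified with the $126$ reflections of one class on an orthogonal space of type $O^-(6,3)$. The vectors belonging to $b$ and $e$ span a plane with $1$-dimensional radical. It follows that the set $E$ of members of $D$ centralizing $H$ has $18$ elements. It is the union of six triples, which map to the six transpositions of $\gen E/O_3(\gen E)\cong S_4$. Since $t\in H$, the element $x$ induces an automorphism of order at most $2$ on this quotient. It therefore fixes a transposition, so it stabilizes a triple and fixes a member of $E$. This final contradiction proves Theorem~\ref{four}(a).

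\section{Elements of Order $8$}\label{sec8}

Suppose that $x$ is a tame element of order $8$ in an almost simple group. By Theorem~\ref{four}(a), the socle is $PSU(n,3)$ and $x^2$ is a reflection of order $4$. An automorphism outside $PGU(n,3)$ interchanges the two classes of such reflections. Since $x$ centralizes $x^2$, it lies in $PGU(n,3)$.

Let $\hat x\in GU(n,3)$ be a lift of $x$, so that $\hat x^2=\lambda\,\mathrm{diag}(i,1,\dots,1)$, where $i^2=-1$ and the first basis vector $v$ is nonisotropic. Then $\hat x$ acts on $v$ as a fourth root of unity, so $\lambda i=\pm1$ and $\lambda=\pm i$. Hence the eigenvalues of $\hat x$ on $v^\perp$ have order $8$, and its eigenspaces there are totally isotropic. Choose a hyperbolic pair $e,f$ of eigenvectors in $v^\perp$. Then $x$ normalizes the subgroup $SU(3,3)$ acting on $\gen{v,e,f}$, and induces on it a tame inner automorphism of order $8$. This contradicts Lemma~\ref{smalllem}.

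Theorem~\ref{four} is now proved, and with it Theorems A* and A. \qed

\end{document}
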